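# The Sign of the Capacity Error in MIMO Channel Sounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A switched multiple-input multiple-output (MIMO) channel sounder observes each channel coefficient with its own phase error. Baum and Bölcskei proved that this inflates the capacity of rank-1 channels, and found the same effect for correlated channels by simulation. We treat channels of any rank and phase errors of any distribution, at every signal-to-noise ratio (SNR) and array size. If the columns or rows of the channel are conditionally i.i.d., with any fading law, phase errors never decrease the ergodic capacity, and we identify all cases of equality. For Rayleigh channels with arbitrary Kronecker correlation, and their mixtures, phase errors cannot decrease it by as much as 3 nats in total, whatever the number of antennas. Outside these two classes, the decrease can grow linearly with the number of antennas. As a consequence, minimizing the measured capacity over phase corrections recovers the true capacity without a phase noise model, exactly in the first class and within 3 nats in the second.

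## I. Introduction

A sounder based on time-division multiplexed switching measures the entries of a channel matrix one after another. Oscillator phase drift therefore changes the singular values of the recorded matrix. Baum and Bölcskei [1] showed that the resulting capacity estimate can be several times the true value.

This leaves a basic question about any capacity figure obtained with such a device: is it at least an upper bound on the true capacity? For a single matrix it need not be, since changing phases can make orthogonal columns parallel. For fading channels the question is difficult because, as shown in [1], phase errors destroy the joint Gaussianity on which the usual capacity formulas depend.

*Contributions:* We answer the question with no assumption on the phase errors other than independence of the channel.

- For channels with conditionally i.i.d. columns or rows, the measured ergodic capacity is always an upper bound (Theorem 2). This class contains both fading models simulated in [1, Sec. IV-B].
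- For doubly correlated Rayleigh and double-scattering channels, it is an upper bound up to $1+\gamma+\ln4<3$ nats, where $\gamma$ is Euler's constant (Theorem 3). This constant is for the whole link, not per stream. It vanishes at high SNR (Theorem 4).
- Without such structure, even a Rayleigh channel with unit-variance entries can be underestimated by a positive constant per antenna (Theorem 5).

We do not settle whether the constant in Theorem 3 can be taken to be zero.

*Previous related work:* The analysis in [1] covers rank-1 channels, a second-order expansion for fixed channels, and several cases in which the error vanishes. Correlated phase noise and model-based corrections were studied in [2], [3]. The benefit of unequal user covariances in multiuser MIMO was analyzed in asymptotic regimes in [4] and through approximations in [5]. Exact formulas for doubly correlated channels without phase errors appear in [6]. We know of no earlier comparison that holds for arbitrary rank, phase statistics, and SNR.

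Our first tool is an inequality of Alexandrov–Fenchel type. Its closest precedent is the theorem of Anari, Liu, Oveis Gharan, and Vinzant [7] that the powers $\alpha\in[0,1]$ of the principal minors of fixed order of a positive semidefinite matrix are the coefficients of a strongly log-concave polynomial. Inequality (2) below with $s=0$ is essentially the infinitesimal form of that property. We give a direct proof that also covers negative powers. Other borrowed ideas are credited where they are used.

*Organization of the paper:* Section II defines the model. Sections III and IV treat the two channel classes, and Section V gives counterexamples. Two technical lemmas are proved in the Appendix.

*Notation:* Information is measured in nats. We write $A^*$ for the conjugate transpose, $\circ$ for the entrywise product, $\mathbf I$ for the identity, and $\ln^+=\max(\ln,0)$. The $k$th elementary symmetric function of the eigenvalues of $A$ is $e_k(A)$, with $e_0=1$. The digamma function is $\psi$. The variable $\Gamma_q$ is Gamma distributed with shape $q$ and unit scale, independent of everything else. Stochastic order is denoted by $\ge_{\rm st}$, and $W$ is a matrix of i.i.d. $\mathcal{CN}(0,1)$ entries.

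## II. Signal and Channel Model

There are $m$ transmit and $n$ receive antennas. The physical channel is a random $n\times m$ matrix $H$ with $\mathbb E\ln(1+\|H\|_F^2)<\infty$. Following [1], the sounder records
$$\widehat H=H\circ\Theta,\qquad |\Theta_{ij}|=1,$$
where $\Theta$ is independent of $H$. The law of $\Theta$ is arbitrary, so every phase noise spectrum, frequency offset, and switching pattern is included. At SNR $\rho>0$, put
$$I(H)=\ln\det\Big(\mathbf I+\frac\rho m HH^*\Big),\qquad C=\mathbb E\,I(H),\qquad \widehat C=\mathbb E\,I(\widehat H).$$

In the next two definitions, $\omega$ is any random element describing the propagation environment, and $(H,\omega)$ is independent of $\Theta$.

### A. Exchangeable Channels

We call $H$, with columns $h_j$, *exchangeable* if the matrices $h_jh_j^*$ are i.i.d. given $\omega$, or if $H^T$ has this property. Examples are:

- Rayleigh channels $R^{1/2}W$ with arbitrary one-sided correlation;
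- Ricean channels $ab^T+R^{1/2}W$ with $|b_j|=1$;
- the equicorrelated channel of [1, Fig. 3], with $\omega$ the component common to all entries;
- any propagation environment probed by uncoupled transmit antennas at i.i.d. random positions.

### B. Separable Channels

We call $H$ *separable* if, given $\omega$, it is zero-mean proper complex Gaussian with
$$\mathbb E\big[H_{ij}\overline{H_{kl}}\mid\omega\big]=R_{ik}T_{jl}$$
for positive semidefinite matrices $R$ and $T$ that may depend on $\omega$. Deterministic $R$ and $T$ give the Kronecker model. The double-scattering and pin-hole channels of [8] are also separable, as one sees by conditioning on one of their Gaussian factors.

## III. Effect of Phase Errors on Exchangeable Channels

### A. An Inequality for Independent Columns

Let $h_j\sim\mu_j$, $j=1,\dots,m$, be independent vectors with $\mathbb E\ln(1+\|h_j\|^2)<\infty$. With $\Delta=\det(\mathbf I+\sum_jh_jh_j^*)$, define
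$$K_0(\mu_1,\dots,\mu_m)=\mathbb E\ln\Delta,\qquad K_s(\mu_1,\dots,\mu_m)=-\frac1s\ln\mathbb E\,\Delta^{-s}\quad(s>0).$$

**Theorem 1.** For every $s\ge0$,
$$K_s(\mu_1,\dots,\mu_m)\ge\frac1m\sum_{j=1}^mK_s(\mu_j,\dots,\mu_j).\tag{1}$$
For $s=0$, equality holds if and only if the matrices $h_jh_j^*$ all have the same law.

*Proof:* Assume $m\ge2$. Fix $\mu_3,\dots,\mu_m$ and omit them from the notation. We first show that
$$2K_s(\mu,\nu)\ge K_s(\mu,\mu)+K_s(\nu,\nu).\tag{2}$$
Set
$$A=\mathbf I+\sum_{j\ge3}h_jh_j^*,\qquad \alpha(h)=1+h^*A^{-1}h,\qquad x(h)=\frac{A^{-1/2}h}{\sqrt{\alpha(h)}}.$$
Then $\|x(h)\|<1$, and the determinant formula for a rank-2 update gives
$$\Delta=\det(A)\,\alpha(h_1)\alpha(h_2)(1-t),\qquad t=|x(h_1)^*x(h_2)|^2 .$$
Since $1-t\ge1/\alpha(h_1)$, each factor has an integrable logarithm. With $\phi_k(h)=(x(h)x(h)^*)^{\otimes k}$, we have $t^k=\langle\phi_k(h_1),\phi_k(h_2)\rangle$ in the Frobenius inner product.

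For $s=0$, expand $\ln(1-t)=-\sum_{k\ge1}t^k/k$. The other factors cancel in the difference, leaving
$$2K_0(\mu,\nu)-K_0(\mu,\mu)-K_0(\nu,\nu)=\mathbb E_A\sum_{k\ge1}\frac1k\Big\|\int\phi_k\,d(\mu-\nu)\Big\|_F^2\ge0.\tag{3}$$

For $s>0$, write $(1-t)^{-s}=\sum_{k\ge0}c_kt^k$, where $c_k>0$. Then
$$\mathbb E\,\Delta^{-s}=\mathbb E_A\Big[\det(A)^{-s}\sum_kc_k\Big\langle\int\alpha^{-s}\phi_k\,d\mu,\int\alpha^{-s}\phi_k\,d\nu\Big\rangle\Big].$$
This is a positive semidefinite form in $(\mu,\nu)$, and (2) is its Cauchy–Schwarz inequality.

Now define a symmetric function on $\{1,\dots,m\}^m$ by
$$G(j_1,\dots,j_m)=K_s(\mu_{j_1},\dots,\mu_{j_m})-\frac1m\sum_{l}K_s(\mu_{j_l},\dots,\mu_{j_l}).$$
It vanishes on constant tuples. By (2),
$$2G(a,b,\dots)\ge G(a,a,\dots)+G(b,b,\dots).$$
Hence, if $(a,b,\dots)$ minimizes $G$, so does $(a,a,\dots)$. Repeating this replacement produces a constant minimizer. Thus $\min G=0$, which proves (1).

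Suppose that equality holds for $s=0$. Then $(1,\dots,m)$ is a minimizer, so (3) vanishes for every pair $\mu_j,\mu_l$. For some $A$, all moments of the bounded matrix $xx^*$ therefore agree under $\mu_j$ and $\mu_l$, and so do its laws. Since $hh^*=A^{1/2}xx^*A^{1/2}/(1-\|x\|^2)$, the laws of $hh^*$ agree as well. The converse is immediate. ∎

Theorem 1 also applies to a multiuser uplink. If equal-power Rayleigh users have covariance matrices with a common spectrum, the ergodic sum capacity with receiver channel knowledge is smallest when these matrices coincide.

### B. Overestimation

**Theorem 2.** For every exchangeable channel, every law of $\Theta$, and every $\rho>0$,
$$\widehat C\ge C\qquad\text{and}\qquad \mathbb E\,e^{-sI(\widehat H)}\le\mathbb E\,e^{-sI(H)}\quad\text{for all }s>0.\tag{4}$$
For exchangeable columns, put $D_j=\operatorname{diag}(\Theta_{1j},\dots,\Theta_{nj})$. Then $\widehat C=C$ if and only if, almost surely, the law of $D_jh_jh_j^*D_j^*$ given $(\omega,\Theta)$ does not depend on $j$. In that case the singular values of $\widehat H$ and $H$ have the same joint law.

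*Proof:* Transposition preserves singular values, so we need only consider exchangeable columns. Condition on $(\omega,\Theta)$ and let $\mu_j$ be the law of $\sqrt{\rho/m}\,D_jh_j$.

The left side of (1) refers to $\widehat H$. The $j$th term on the right refers to $D_jH$, which has the same singular values as $H$. This proves (4) conditionally, and we average over $(\omega,\Theta)$.

The equality criterion follows from that of Theorem 1. When it holds, $\widehat H\widehat H^*$ has the same conditional law as $D_1HH^*D_1^*$. ∎

Gallager's function for isotropic Gaussian inputs is $-\ln\mathbb E\,e^{-sI}$ evaluated at SNR $\rho/(1+s)$ [9]. Hence the random coding exponent is never underestimated either, at any rate.

**Corollary 1.** Let $H$ have exchangeable columns and let $\Theta_{ij}=e^{\mathrm i\sigma\Phi_{ij}}$, where $\Phi$ is real zero-mean Gaussian and the vectors $(\Phi_{ij}-\Phi_{1j})_{i\le n}$ are i.i.d. over $j$. Then $\widehat C$ is nondecreasing in $\sigma\ge0$.

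*Proof:* The channel $H\circ\Theta$ again has exchangeable columns. Raising $\sigma$ to $\sigma'$ amounts to adding an independent copy of $\Phi$ scaled by $\sqrt{\sigma'^2-\sigma^2}$. Apply Theorem 2. ∎

The hypothesis holds for white phase noise. It also holds for Wiener phase noise when each transmit antenna in turn is held while the receive array is scanned with fixed timing.

## IV. Effect of Phase Errors on Separable Channels

With correlation at both ends, neither the rows nor the columns need be conditionally i.i.d. We therefore apply Theorem 1 to each minor separately and then bound the loss this causes.

For $\Lambda\succeq0$, let $z_1,z_2,\dots$ be i.i.d. $\mathcal{CN}(0,\Lambda)$. Let $X_q(\Lambda)$ be the squared distance from $z_q$ to the span of $z_1,\dots,z_{q-1}$. Writing $V(\cdot)$ for the Gram determinant, define
$$\ell_k(\Lambda)=\mathbb E\ln V(z_1,\dots,z_k)=\sum_{q\le k}\mathbb E\ln X_q(\Lambda).$$
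Here $\ell_0=0$, and $\ell_k=-\infty$ for $k>\operatorname{rank}\Lambda$.

As in [10], we use Jensen's inequality in the form
$$\mathbb E\ln\sum_JY_J\ge\ln\sum_Je^{\mathbb E\ln Y_J},\qquad Y_J\ge0.\tag{5}$$
A $k\times k$ matrix $W$ satisfies $\mathbb E\ln|\det W|^2=\sum_{q\le k}\psi(q)$. Applying (5) to the Cauchy–Binet expansion in an eigenbasis of $\Lambda$ therefore gives
$$\ell_k(\Lambda)\ge\ln e_k(\Lambda)+\sum_{q\le k}\psi(q).\tag{6}$$

### A. The Measured and the Physical Capacity

In this subsection, $R\ne0$, $T\ne0$, and $\Theta$ are deterministic, and the factor $\rho/m$ is absorbed into $R$.

**Lemma 1.** With $L(R,T)=\ln\sum_{k\ge0}e_k(R)e^{\ell_k(T)}$, we have
$$\widehat C\ge\max\{L(R,T),L(T,R)\}.$$

*Proof:* Let $J$ be a set of $k\le\operatorname{rank}T$ rows for which the principal submatrix $R_J$ is nonsingular. Relabel them as $1,\dots,k$. By Cholesky factorization, the transposed rows of $\widehat H_J$ can be written as
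$$B_i\sum_{l\le i}c_{il}z_l,\qquad i=1,\dots,k,$$
where the $B_i$ are diagonal unitary matrices, the $z_l$ are i.i.d. $\mathcal{CN}(0,T)$, and $\prod_i|c_{ii}|^2=\det R_J$.

Replace row $i$ by $c_{ii}B_iz_i$, in the order $i=k,\dots,1$. At step $i$, no other row involves $z_i$. Given all $z_l$ with $l\ne i$, the Gram determinant is a positive semidefinite quadratic form in row $i$, and the replacement removes the mean of that Gaussian row.

Anderson's inequality [11] states that $\Pr(z+v\in\mathcal K)\le\Pr(z\in\mathcal K)$ for a zero-mean Gaussian vector $z$, a fixed vector $v$, and a closed symmetric convex set $\mathcal K$. So each replacement decreases the determinant stochastically, and
$$\det(\widehat H_J\widehat H_J^*)\ge_{\rm st}\det(R_J)\,V(B_1z_1,\dots,B_kz_k).\tag{7}$$
This is the symmetrization familiar from Busemann's random simplex inequality.

Apply Theorem 1 with $s=0$ to the vectors $\sqrt t\,B_iz_i$, subtract $k\ln t$, and let $t\to\infty$. Monotone convergence gives $\mathbb E\ln V(B_1z_1,\dots,B_kz_k)\ge\ell_k(T)$.

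Now apply (5) to
$$\det(\mathbf I+\widehat H\widehat H^*)=\sum_J\det(\widehat H_J\widehat H_J^*).$$
Since $\sum_{|J|=k}\det R_J=e_k(R)$, we obtain $\widehat C\ge L(R,T)$. Transposition gives the other bound. ∎

**Lemma 2.** With the three variables in each term independent,
$$C=\sum_{q\ge1}\mathbb E\ln^+\frac{X_q(R)X_q(T)}{\Gamma_q}.\tag{8}$$

*Proof:* Identity (12) in the Appendix, applied conditionally on $H$, gives $C=\sum_q\mathbb E\ln^+(X_q(HH^*)/\Gamma_q)$. It remains to show that $X_q(HH^*)$ is distributed as $X_q(R)X_q(T)$. Both vanish if $q$ exceeds the rank of $R$ or of $T$.

Otherwise, write $H=R^{1/2}W(T^{1/2})^T$ and let $G$ be an independent $m\times q$ standard complex Gaussian matrix. Then $X_q(HH^*)$ is the squared last diagonal entry of the triangular factor in the QR decomposition of $HG$.

Decompose $(T^{1/2})^TG=Q_1U_1$, and then $R^{1/2}WQ_1=Q_2U_2$. The matrix $WQ_1$ is standard Gaussian and independent of $U_1$. Since $HG=Q_2U_2U_1$ and the diagonal entries of triangular matrices multiply, the claim follows. This last device is standard in the study of random matrix products. ∎

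### B. A Bound Independent of Array Size, Correlation, and SNR

**Theorem 3.** For every separable channel, every law of $\Theta$, and every $\rho>0$,
$$\widehat C\ge C-\min\Big\{1+\gamma+\ln4,\ \ \gamma+\tfrac12\ln\min(m,n)\Big\}.$$

*Proof:* Conditioning on $(\omega,\Theta)$ reduces the claim to the setting of Section IV-A. The cases $R=0$ and $T=0$ are trivial.

We start with the second constant. Cauchy–Binet gives
$$\mathbb E\det(\mathbf I+HH^*)=\sum_kk!\,e_k(R)e_k(T).$$
For $q\ge2$ we have $\psi(q)\ge\ln(q-\frac12)\ge\frac12\ln(q(q-1))$. Hence $\sum_{q\le k}\psi(q)\ge\ln k!-\gamma-\frac12\ln k$ for $k\ge1$. Lemma 1, (6), and $C\le\ln\mathbb E\det(\mathbf I+HH^*)$ now give the bound.

For the first constant, we show that at least one of the two bounds in Lemma 1 is nearly tight for $C$. For $y>0$, put
$$x=\operatorname{tr}\big(T(\mathbf I+yT)^{-1}\big),\qquad U=\ln\det(\mathbf I+xR)+\ln\det(\mathbf I+yT)-xy .$$
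The expression $U$ is familiar from large-system analysis [12], although we will not evaluate it at its saddle point.

*Step 1: an upper bound on $C$.* Subadditivity of $\ln^+$ in (8), followed by (12) and (15) from the Appendix, gives
$$C\le\sum_q\mathbb E\ln^+\frac{xX_q(R)}{\Gamma_q}+\sum_q\mathbb E\ln^+\frac{X_q(T)}x\le U+1.\tag{9}$$

*Step 2: lower bounds on $L$.* Let $N$ and $N'$ be independent, with
$$\Pr(N=k)=\frac{x^ke_k(R)}{\det(\mathbf I+xR)},\qquad \Pr(N'=k)=\frac{y^ke_k(T)}{\det(\mathbf I+yT)}.$$
Put $d(k)=\min\{\Pr(N\ge k),\Pr(N\le k)\}$, and define $d'$ in the same way from $N'$. Considering $s\ge y$ and $s\le y$ separately, we find that for every $s>0$,
$$s^{-k}\det(\mathbf I+sT)=y^{-k}\det(\mathbf I+yT)\,\mathbb E(s/y)^{N'-k}\ge y^{-k}\det(\mathbf I+yT)\,d'(k).$$
Combine this with (16) from the Appendix and with $k\ln k-k\ge k\ln(xy)-xy$. The result is
$$e^{\ell_k(T)}\ge e^{-\gamma-xy}\,x^k\det(\mathbf I+yT)\,d'(k).$$
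Multiply by $e_k(R)$ and sum over $k$. This step does not use the relation between $x$ and $y$, so it also applies with the two ends interchanged. Thus
$$e^{L(R,T)}\ge e^{U-\gamma}\,\mathbb E\,d'(N),\qquad e^{L(T,R)}\ge e^{U-\gamma}\,\mathbb E\,d(N').\tag{10}$$

*Step 3: choosing $y$ so that $N$ and $N'$ share a median.* The distribution functions $F$ of $N$ and $F'$ of $N'$ depend continuously on $y$. Consider the sets
$$\{y:F'(k)>\tfrac12>F(k)\text{ for some }k\},\qquad\{y:F(k)>\tfrac12>F'(k)\text{ for some }k\}.$$
They are open, and they are disjoint because $F$ and $F'$ are monotone. The first omits all large $y$, since then $x\to0$ and $F(0)\to1$. The second omits all small $y$, since then $F'(0)\to1$. As $(0,\infty)$ is connected, some $y$ lies in neither set. Fix such a $y$.

Let $k_0$ be the least integer at which both $F$ and $F'$ are at least $\frac12$. At $k_0-1$, one of them is below $\frac12$, so the other is at most $\frac12$. Hence $k_0$ is a common median.

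Generate $N$ and $N'$ from independent uniform variables $\xi$ and $\xi'$ through their quantile functions. Then $N\ge k_0$ when $\xi>\frac12$ and $N\le k_0$ when $\xi<\frac12$, and likewise for $N'$. Since $k_0$ is a median of $N'$,
$$d'(k)\ge\Pr(N'\ge k,\ \xi'>\tfrac12)\quad(k\ge k_0),\qquad d'(k)\ge\Pr(N'\le k,\ \xi'<\tfrac12)\quad(k\le k_0).$$
It follows that
$$\mathbb E\,d'(N)\ge\Pr(\xi,\xi'>\tfrac12,\ N'\ge N)+\Pr(\xi,\xi'<\tfrac12,\ N'\le N).$$
The same bound holds for $\mathbb E\,d(N')$ with $N$ and $N'$ interchanged. The four events together cover the event that $\xi$ and $\xi'$ lie on the same side of $\frac12$. Therefore
$$\mathbb E\,d'(N)+\mathbb E\,d(N')\ge\tfrac12 .$$
One of the two terms is at least $\frac14$. Lemma 1, (10), and (9) now give
$$\widehat C\ge U-\gamma-\ln4\ge C-1-\gamma-\ln4.\qquad\blacksquare$$

### C. Cases Where No Constant Is Needed

**Theorem 4.** Let $H$ follow the Kronecker model with fixed $R,T\neq0$, and let $\Theta$ have any law.

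1. At every SNR, $\mathbb E\,e^{-I(\widehat H)}\le\mathbb E\,e^{-I(H)}$. Thus the Gaussian-input cutoff rate is never underestimated.
2. $\liminf_{\rho\to\infty}(\widehat C-C)\ge0$.
3. If $m=n$ and $R,T$ are nonsingular, then $|\det\widehat H|\ge_{\rm st}|\det H|$. Thus statement 2 also holds for the outage capacity at every outage level in $(0,1)$.

*Proof:* 1) Fix $\Theta$ and absorb $\rho/m$ into $R$. For $u\sim\mathcal{CN}(0,\mathbf I)$, we have $e^{-I(\widehat H)}=\mathbb E_ue^{-\|\widehat Hu\|^2}$. Given $u$, the vector $\widehat Hu$ is Gaussian with covariance $R\circ M$, where
$$M_{ik}=\sum_{j,l}\Theta_{ij}u_jT_{jl}\overline{\Theta_{kl}u_l}.$$
The matrix $M$ is positive semidefinite, and each $M_{ii}$ has the law of $M_0=u^TT\bar u$. Write $M=D^{1/2}PD^{1/2}$, where $D$ is the diagonal part of $M$.

The Bapat–Sunder theorem [13] states that if $P\succeq0$ has unit diagonal and $B\succeq0$, then the eigenvalues of $B\circ P$ are majorized by those of $B$. Take $B=D^{1/2}RD^{1/2}$ and let $z\sim\mathcal{CN}(0,R)$. Then
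$$\mathbb E\,e^{-I(\widehat H)}=\mathbb E\det(\mathbf I+R\circ M)^{-1}\le\mathbb E\det(\mathbf I+B)^{-1}=\mathbb E\,e^{-\sum_iM_{ii}|z_i|^2}.$$
By convexity of the exponential, with weights $|z_i|^2/\|z\|^2$, the last expression is at most $\mathbb E\,e^{-M_0\|z\|^2}=\mathbb E\,e^{-I(H)}$.

2) By transposition, assume $r=\operatorname{rank}R\le\operatorname{rank}T$. The product of the $r$ nonzero eigenvalues of $HH^*$ is distributed as $e_r(R)V(z_1,\dots,z_r)$, with the $z_i$ i.i.d. $\mathcal{CN}(0,T)$. Monotone convergence gives
$$C=r\ln(\rho/m)+\ln e_r(R)+\ell_r(T)+o(1).$$
Keeping only the term $k=r$ in Lemma 1 proves the claim.

3) Fix $\Theta$. Apply (7) to all rows, and then to all columns of the resulting matrix. This gives
$$|\det\widehat H|^2\ge_{\rm st}\det(R)\det(T)\,|\det(W\circ\Theta)|^2 .$$
Since $W\circ\Theta$ is distributed as $W$, the right side has the law of $|\det H|^2$.

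For the outage statement, note that $I(\widehat H)-n\ln(\rho/n)\ge\ln|\det\widehat H|^2$. Also, $I(H)-n\ln(\rho/n)$ converges to $\ln|\det H|^2$, whose distribution function is continuous and strictly increasing. Its quantiles therefore converge. ∎

### D. Removing the Error Without a Phase Noise Model

Several channel realizations may share the same phase errors. In a wideband snapshot, for example, the same phase matrix multiplies all delay taps [1, Sec. II-B].

**Corollary 2.** Let $\widehat H_l=H_l\circ\Theta$, where the $H_l$ are i.i.d. copies of $H$ and $\Theta$ is common and unknown. The estimate
$$\widetilde C_p=\min_{|\Psi_{ij}|=1}\ \frac1p\sum_{l=1}^pI(\widehat H_l\circ\Psi)$$
does not depend on $\Theta$ and converges almost surely as $p\to\infty$. The limit is $C$ for exchangeable channels and lies in $[C-3,C]$ for separable channels.

*Proof:* Replacing $\Psi$ by $\overline\Theta\circ\Psi$ removes $\Theta$. The summands are continuous on a compact torus and dominated by the integrable variable $n\ln(1+\rho\|H_l\|_F^2)$. By the uniform law of large numbers, the limit is $\min_\Psi\mathbb E\,I(H\circ\Psi)$. The all-ones matrix shows that this is at most $C$. Theorems 2 and 3 give the lower bounds. ∎

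This is a consistency result. We make no claim about the cost of the minimization.

## V. Channels That Can Be Underestimated

Gaussianity alone does not suffice for Theorem 3.

**Theorem 5.** For $m=n=d^2$ with $d\ge2$, there are a jointly Gaussian channel with $\mathcal{CN}(0,1)$ entries and a deterministic $\Theta$ such that
$$\lim_{\rho\to\infty}(C-\widehat C)=n\Big(1+\ln d-\sum_{q=1}^d\frac1q\Big).$$
As $d\to\infty$, this equals $(1-\gamma-o(1))\,n$.

*Proof:* Index the antennas by $\mathbb Z_d^2$ and set $H_{u,v}=g_{u-v}$, with the $g_a$ i.i.d. $\mathcal{CN}(0,1)$. The Fourier transform diagonalizes $H$, with $\mathcal{CN}(0,n)$ eigenvalues. Thus $\mathbb E\ln|\det H|^2=n(\ln n-\gamma)$.

Let $\zeta=e^{2\pi\mathrm i/d}$ and $\Theta_{u,v}=\zeta^{(u_2-v_2)v_1}$. With $P$ the cyclic shift on $\mathbb C^d$ and $Z=\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$,
$$\widehat H=\sum_ag_a\,(P^{a_1}Z^{a_2})\otimes P^{a_2}.$$
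Diagonalizing the second factor splits $\widehat H$ into the $d$ blocks $\sum_ag_a\zeta^{a_2t}P^{a_1}Z^{a_2}$, $t\in\mathbb Z_d$. The matrices $P^{a_1}Z^{a_2}/\sqrt d$ form an orthonormal basis, so each block has i.i.d. $\mathcal{CN}(0,d)$ entries. Hence
$$\mathbb E\ln|\det\widehat H|^2=d\Big(d\ln d+\sum_{q\le d}\psi(q)\Big)=n\Big(\ln d-\gamma-1+\sum_{q\le d}\frac1q\Big).$$
Subtract the two expressions and use monotone convergence. ∎

Theorem 2 cannot be strengthened to stochastic order for all fading laws. Let the two columns of a $2\times2$ channel be independent and uniform on $\{(1,1)^T,(1,-1)^T\}$, and multiply $H_{22}$ by $\mathrm i$. The column norms are unchanged. The quantity $|h_1^*h_2|^2$, which was equally likely to be $0$ or $4$, becomes the constant $2$. The distribution functions of $I(H)$ and $I(\widehat H)$ therefore cross.

## VI. Conclusions

The overestimation found in [1] does not depend on rank 1, on white phase noise, or on a small-error approximation. For exchangeable channels, the ergodic capacity reported by a switched sounder is always an upper bound on the true one. For separable channels it is an upper bound to within 3 nats, while the error in the other direction is unbounded [1].

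Two questions remain open. We conjecture that $\widehat C\ge C$ for every separable channel at every SNR. We also do not know whether, for Rayleigh channels with one-sided correlation, the outage capacity is ordered in the same way at every level and every finite SNR.

## Appendix

Let $\Lambda\succeq0$ have nonzero eigenvalues $\lambda_1,\dots,\lambda_r$, with $r\ge1$. Write $X_q=X_q(\Lambda)$ and $\tau_q=\Gamma_q/X_q$, so that $\tau_q=\infty$ for $q>r$.

Let $N_s$ be a sum of independent Bernoulli variables with means $s\lambda_j/(1+s\lambda_j)$. Equivalently, $\Pr(N_s=k)=s^ke_k(\Lambda)/\det(\mathbf I+s\Lambda)$. With $w_j$ i.i.d. unit exponentials, put
$$S_y=\sum_j\frac{\lambda_jw_j}{1+y\lambda_j},\qquad S=S_0 .$$

Identity (11) below is the interference-limited form of a formula of Gao, Smith, and Clark [14]. We include a proof because the same computation yields (13).

**Lemma 3.** For $s,x>0$ and $q\ge1$,
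$$\Pr(\tau_q\le s)=\Pr(N_s\ge q),\tag{11}$$
$$\sum_q\mathbb E\ln^+(s/\tau_q)=\ln\det(\mathbf I+s\Lambda),\tag{12}$$
$$\sum_q\mathbb E\ln^+(X_q/x)=\int_0^\infty\mathbb E(S_y-x)^+\,dy.\tag{13}$$

*Proof:* Terms with $q>r$ vanish, so let $q\le r$. Let $G$ be a $q\times r$ standard complex Gaussian matrix and put $A=G\operatorname{diag}(\lambda_j)G^*$. Then $1/[A^{-1}]_{qq}$ has the law of $X_q$. We may take $w_j=|G_{1j}|^2$, so that $A_{11}=S$.

Let $g\sim\mathcal{CN}(0,\mathbf I)$ be independent of $G$. The law of $A$ is unitarily invariant, so $v=A^{-1/2}g$ has squared norm distributed as $\tau_q$. For the same reason, the density of $v$ is $\pi^{-q}\mathbb E[\det(A)e^{-\|v\|^2S}]$. The density of $\tau_q$ can thus be written in two ways:
$$\frac{s^{q-1}}{(q-1)!}\mathbb E\big[X_q^qe^{-sX_q}\big]=\frac{s^{q-1}}{(q-1)!}\mathbb E\big[\det(A)e^{-sS}\big].$$
By Cauchy–Binet and expansion along the first row,
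$$\mathbb E[\det A\mid w]=(q-1)!\sum_j\lambda_jw_je^{(j)}_{q-1},$$
where $e^{(j)}_{q-1}$ is the elementary symmetric function with $\lambda_j$ omitted. Uniqueness of Laplace transforms now gives, for measurable $f\ge0$,
$$\mathbb Ef(X_q)=(q-1)!\;\mathbb E\Big[f(S)S^{-q}\sum_j\lambda_jw_je^{(j)}_{q-1}\Big].\tag{14}$$

The density of $\tau_q$ evaluates to
$$\sum_j\frac{\lambda_j}{(1+s\lambda_j)^2}\cdot\frac{s^{q-1}e^{(j)}_{q-1}}{\prod_{l\ne j}(1+s\lambda_l)}.$$
The first factor is the derivative of the $j$th Bernoulli mean. The second is the probability that exactly $q-1$ of the other Bernoulli variables equal one. The sum is therefore $\frac d{ds}\Pr(N_s\ge q)$, which proves (11). Summing (11) over $q$ shows that the left side of (12) is $\int_0^s\mathbb EN_t\,dt/t=\ln\det(\mathbf I+s\Lambda)$.

For (13), insert $(q-1)!\,S^{-q}=\int_0^\infty y^{q-1}e^{-yS}dy$ into (14) and sum over $q\le r$:
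$$\sum_{q\le r}\mathbb Ef(X_q)=\int_0^\infty\mathbb E\Big[f(S)\det(\mathbf I+y\Lambda)e^{-yS}\sum_j\frac{\lambda_jw_j}{1+y\lambda_j}\Big]dy .$$
The weight $\det(\mathbf I+y\Lambda)e^{-yS}$ changes the law of each $w_j$ into that of $w_j/(1+y\lambda_j)$. The right side therefore equals
$$\mathbb E\int_0^\infty f(S_y)\,\frac{d}{dy}(yS_y)\,dy .$$
Take $f=\ln^+(\cdot/x)$. The function $y\mapsto S_y$ decreases to zero. Let $y_*$ be the point where it reaches $x$, with $y_*=0$ if $S\le x$. Integrating by parts twice turns the inner integral into
$$-\int_0^{y_*}y\,\frac{dS_y}{dy}\,dy=\int_0^{y_*}(S_y-x)\,dy.\qquad\blacksquare$$

**Lemma 4.** If $y>0$ and $x=\operatorname{tr}(\Lambda(\mathbf I+y\Lambda)^{-1})$, then
$$\sum_q\mathbb E\ln^+(X_q/x)\le\ln\det(\mathbf I+y\Lambda)-xy+1.\tag{15}$$
For every integer $k\ge0$, with $0\ln0=0$,
$$\ell_k(\Lambda)\ge\inf_{s>0}\big[\ln\det(\mathbf I+s\Lambda)-k\ln s\big]+k\ln k-k-\gamma.\tag{16}$$

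*Proof:* Any integrable real variable $Y$ satisfies
$$\mathbb E(Y-a)^+\le(\mathbb EY-a)^++\operatorname{Cov}(Y,1_{Y>a}),\tag{17}$$
because the covariance equals $\mathbb E(Y-a)^+-(\mathbb EY-a)\Pr(Y>a)$.

The law of $S_t$ is that of $S$ tilted by $e^{-tS}$, so
$$\operatorname{Cov}(S_t,1_{S_t>x})=-\frac d{dt}\Pr(S_t>x).$$
This integrates to at most $1$ over $t>0$. Moreover, $\mathbb ES_t=\frac d{dt}\ln\det(\mathbf I+t\Lambda)$ is decreasing and equals $x$ at $t=y$. Inserting (17) into (13) proves (15).

Inequality (16) is immediate for $k=0$, where the infimum is $0$, and for $k>r$, where it is $-\infty$. For $k\ge1$, we use $\psi(1)=-\gamma$ and $\psi(q)\ge\ln(q-\frac12)\ge\int_{q-1}^q\ln t\,dt$ for $q\ge2$ to obtain
$$\sum_{q\le k}\psi(q)\ge k\ln k-k+1-\gamma.\tag{18}$$
For $k=r$, the infimum in (16) is $\ln e_r(\Lambda)$, and the claim follows from (6) and (18).

Finally, let $1\le k<r$ and choose $s$ with $\mathbb EN_s=k$. The laws of $N_t$ form an exponential family with parameter $\ln t$. Hence (17) gives
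$$\mathbb E\min(N_t,k)\ge\min(\mathbb EN_t,k)-t\frac d{dt}\Pr(N_t>k).$$
Together with (11), this yields
$$\sum_{q\le k}\mathbb E\ln\frac s{\tau_q}=\int_0^\infty\big(\mathbb E\min(N_t,k)-k1_{t>s}\big)\frac{dt}t\ge\int_0^s\mathbb EN_t\,\frac{dt}t-1=\ln\det(\mathbf I+s\Lambda)-1 .$$
The left side equals $k\ln s+\ell_k(\Lambda)-\sum_{q\le k}\psi(q)$. Inequality (18) completes the proof. ∎
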